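\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\title{Wireless Expansion by Greedy Deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Attali, Parter, Peleg and Solomon on wireless expanders states that ordinary expansion $\beta\ge1/\Delta$ and maximum degree $\Delta$ force wireless expansion $\Omega(\beta/\log(2\min\{\Delta/\beta,\Delta\beta\}))$. We give a deterministic proof consisting of two short lemmas. The first deletes transmitters one at a time, and the second takes a maximal set. No sampling, degree classes or removal of high-degree vertices is needed.

The proof gives the stated bound for bipartite expanders in the whole range, and for arbitrary expanders whenever $\beta\ge\Delta^{-1+c}$ for a fixed $c>0$. Some restriction is unavoidable: we show that for arbitrary graphs the published statement is false when $\beta$ is close to $1/\Delta$. For arbitrary graphs with $\beta\le1$ the correct bound is $\Omega(\beta/\log 2\Delta)$, which we prove and show to be tight. We also shorten the proof of the accompanying negative result.
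\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

In a radio network, a listening vertex hears a message only when exactly one of its neighbors transmits. A set of informed vertices may therefore have many neighbors and still reach none of them if all its members transmit together. Attali, Parter, Peleg and Solomon \cite{APPS} compared the following two notions.

\medskip\noindent\textbf{Expanders:} A graph on $n$ vertices is an \emph{$(\alpha,\beta)$-expander} if each set $S$ of at most $\alpha n$ vertices has at least $\beta|S|$ neighbors outside $S$.

\medskip\noindent\textbf{Wireless expanders:} It is an \emph{$(\alpha,\beta_w)$-wireless expander} if each such $S$ contains a set $T$ such that at least $\beta_w|S|$ vertices outside $S$ have exactly one neighbor in $T$.

\medskip
Both notions have a bipartite version, in which $S$ is taken from the left side only (see Section~\ref{sec:prel}). Theorem~1.1 of \cite{APPS} asserts that an $(\alpha,\beta)$-expander with maximum degree $\Delta$ and $\beta\ge1/\Delta$ is an $(\alpha,\beta_w)$-wireless expander with
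\begin{equation}\label{eq:apps}
\beta_w=\Omega\Bigl(\frac{\beta}{\log 2M}\Bigr),\qquad\text{where } M=\min\{\Delta/\beta,\ \Delta\beta\}.
\end{equation}
Theorem~1.2 of that paper gives expanders for which this bound is attained.

For $\beta\ge1$, the proof in \cite{APPS} discards the receivers of high degree, sorts the others into dyadic degree classes, and samples transmitters at the rate suited to the largest class. The sampling is related to the decay protocol of Bar-Yehuda, Goldreich and Itai \cite{BGI}. For $\beta<1$, the proof first discards the transmitters of high degree and passes to a small cover. A longer, deterministic argument appears in the appendix of \cite{APPS}.

Closely related bounds are known for the \emph{unique coverage} problem. Demaine, Feige, Hajiaghayi and Salavatipour \cite{DFHS} obtained logarithmic bounds in terms of the maximum degree of either side, also by sampling and by passing to a minimal cover. The work closest to ours is that of Cervenjak, Gan, Umboh and Wirth \cite{CGUW}. Their algorithm \textsc{UniqueGreedy} repeatedly deletes the transmitter with the fewest unique neighbors, and loses a factor of $1+\ln|S|$. To replace $|S|$ by the maximum receiver degree, they merge the transmitters into groups and then bound the collisions inside the groups.

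\subsection{Our Contribution}

We give a short proof of the following theorem.

\begin{theorem}[Positive Result]\label{thm:pos}
Let $G$ have maximum degree $\Delta$.
\begin{enumerate}
\item[(a)] If $G$ is an $(\alpha,\beta)$-expander or a bipartite $(\alpha,\beta)$-expander, then its wireless expansion, for the same $\alpha$, satisfies
\[
\beta_w\ \ge\ \frac{\beta}{2\ln(2\min\{\Delta/\beta,\Delta\})}.
\]
\item[(b)] If $G$ is a bipartite $(\alpha,\beta)$-expander, then also
\[
\beta_w\ \ge\ \frac{\beta}{4\ln(2+2\Delta\beta)}.
\]
\end{enumerate}
\end{theorem}

For $\beta\ge1$, part (a) is \eqref{eq:apps}. For bipartite expanders with $1/\Delta\le\beta<1$, part (b) gives $\beta_w\ge\beta/(8\ln 2M)$, so \eqref{eq:apps} holds in its entire range. For arbitrary expanders with $\Delta^{-1+c}\le\beta<1$ we have $\ln 2M\ge c\ln 2\Delta$, so part (a) gives $\beta_w\ge c\beta/(2\ln 2M)$. In the range that remains, \eqref{eq:apps} is false; see Theorem~\ref{thm:counter} below.

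The idea of deleting transmitters greedily is taken from \cite{CGUW}. Our change is to delete the transmitter with the smallest \emph{fraction} of unique neighbors, and to measure progress by the number of remaining \emph{edges}. A single induction then gives a bound in terms of the average receiver degree, with no grouping or other preprocessing. This proves (a). For (b), we apply the same bound to a maximal subset whose average receiver degree is at most $1+\Delta\beta$.

We next give a shorter proof of the negative result of \cite{APPS}, in the form that modifies a given expander (Corollary~4.11 there).

\begin{theorem}[Negative Result]\label{thm:neg}
Let $0<\eps<1/2$, and let $G$ be an $n$-vertex $(\alpha,\beta)$-expander with maximum degree $\Delta$. Suppose that $\alpha n\ge\Delta/(1+\beta)$ and $M\ge(4/\eps)^4$. Then $G$ is a subgraph of a $((1-\eps)\alpha,(1-\eps)\beta)$-expander with at most $(1+\eps)n$ vertices, maximum degree at most $(1+\eps)\Delta$, and wireless expansion at most $32\beta/(\eps\log M)$.
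\end{theorem}

The condition on $\alpha n$ only ensures that the badly expanding set is small enough to count. It holds for all large $n$ when $\alpha$ and $\Delta$ are fixed. It also holds for $G=K_{\Delta+1}$ with $\alpha=1/(1+\beta)$, which gives explicit examples for all $\Delta$ and $\beta$ with $M$ large. For bounded $M$, the negative result of \cite{APPS} says only that $\beta_w=O(\beta)$, which is true of any graph with expansion $\beta$. Our construction uses the binary tree graph of \cite{APPS}, with a direct count in place of their induction.

Finally, the same graph shows that \eqref{eq:apps} cannot be proved as literally stated.

\begin{theorem}[Small Expansion]\label{thm:counter}
Let $\ell,m\ge1$ be integers, and put $k=\ell2^\ell$ and $\beta=1/m$. There is a $(1/2,\beta)$-expander with maximum degree $\Delta\in[k,3k]$ and wireless expansion $\beta_w\le2\beta/\ell\le6\beta/\log\Delta$.
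\end{theorem}

For $m=k$ we have $\beta\ge1/\Delta$ and $M\le3$, so \eqref{eq:apps} would give $\beta_w=\Omega(\beta)$. Yet $\beta_w/\beta\to0$ as $\ell\to\infty$. Letting $m$ vary shows that Theorem~\ref{thm:pos}(a) is optimal up to a constant factor for $\beta\le1$ as well.

The step that fails in \cite{APPS} is in the proof of Lemma~4.3. There, the expansion of a subset $S'\subseteq S$ is used to supply $\beta|S'|$ neighbors outside $S$. This is valid in a bipartite expander, but in general those neighbors may lie in $S\setminus S'$.

\subsection{Organization}

Section~\ref{sec:prel} fixes notation. Sections~\ref{sec:frame} and~\ref{sec:pos} contain the whole proof of Theorem~\ref{thm:pos}, followed by an application to spokesman election. Section~\ref{sec:neg} proves Theorems~\ref{thm:neg} and~\ref{thm:counter}. No outside result is used.

\section{Preliminaries}\label{sec:prel}

Graphs are finite and simple, and $\log$ denotes the base-2 logarithm. We write $\Gamma(T)$ for the set of vertices with a neighbor in $T$, and $\Gamma^-(T)=\Gamma(T)\setminus T$. For $T\subseteq S$, let $\Gamma_S(T)=\Gamma(T)\setminus S$, and let $\Gamma^1_S(T)$ consist of the vertices of $\Gamma_S(T)$ that have exactly one neighbor in $T$.

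A nonempty vertex set $S$ of an $n$-vertex graph is \emph{admissible} if $|S|\le\alpha n$. In the bipartite version of the definitions, the graph has sides $L$ and $R$, and a nonempty $S$ is admissible if $S\subseteq L$ and $|S|\le\alpha|L|$. We assume that admissible sets exist. In both versions, being an $(\alpha,\beta)$-expander means that $|\Gamma^-(S)|\ge\beta|S|$ for all admissible $S$, and the \emph{wireless expansion} is
\[
\beta_w=\min_{S\text{ admissible}}\ \max_{T\subseteq S}\ \frac{|\Gamma^1_S(T)|}{|S|}.
\]

\section{Bounds on Wireless Expansion}

\subsection{The Framework}\label{sec:frame}

Fix a nonempty vertex set $S$. For $T\subseteq S$, let $\gamma(T)=|\Gamma_S(T)|$, and let $e(T)$ be the number of edges between $T$ and $\Gamma_S(T)$. We want a lower bound on
\[
U=\max_{T\subseteq S}|\Gamma^1_S(T)|.
\]

\subsection{Positive Results: Deleting Transmitters Greedily}\label{sec:pos}

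\begin{lemma}\label{lem:delete}
If $T\subseteq S$ satisfies $0<e(T)\le\delta\,\gamma(T)$, then $U\ge\gamma(T)/(2\ln2\delta)$.
\end{lemma}

\begin{proof}
We show by induction on $e(T)$ that every $T\subseteq S$ satisfies
\begin{equation}\label{eq:key}
\gamma(T)\ \le\ \int_0^{e(T)}\min\{1,\,U/t\}\,dt .
\end{equation}
If $e(T)=0$, both sides vanish. Otherwise, call an edge between $T$ and $\Gamma_S(T)$ \emph{clean} if it ends in $\Gamma^1_S(T)$. At most $U$ edges are clean, so the fraction of clean edges is at most $\rho=\min\{1,U/e(T)\}$. Hence some $u\in T$ has $d>0$ edges to $\Gamma_S(T)$, of which at most $\rho d$ are clean. Delete $u$ from $T$. The left side of \eqref{eq:key} drops by the number of clean edges at $u$, which is at most $\rho d$. The right side drops by at least $\rho d$, since the integrand is nonincreasing. This proves \eqref{eq:key}.

Now bound the integrand by $1$ for $t\le\gamma(T)/2$, and by $U/t$ for larger $t$. Since $e(T)\le\delta\gamma(T)$, we get $\gamma(T)\le\gamma(T)/2+U\ln2\delta$.
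\end{proof}

\begin{lemma}\label{lem:maximal}
Suppose that the maximum degree is $\Delta$ and that $\gamma(A)\ge\beta|A|$ for all $A\subseteq S$. Then some $T\subseteq S$ satisfies $e(T)\le(1+\Delta\beta)\gamma(T)$ and $\gamma(T)\ge\beta|S|/2$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal set satisfying the first inequality (the empty set satisfies it). Let $A$ consist of the vertices $u\in S$ with $\Gamma_S(\{u\})\subseteq\Gamma_S(T)$. Then
\[
\beta|A|\le\gamma(A)\le\gamma(T).
\]
Each $u\in S\setminus A$ has more than $\Delta\beta$ neighbors in $\Gamma_S(T)$. Otherwise, adding $u$ to $T$ would raise $\gamma$ by some $j\ge1$ and raise $e$ by at most $j+\Delta\beta\le(1+\Delta\beta)j$, contradicting maximality. At most $\Delta\gamma(T)$ edges meet $\Gamma_S(T)$, so
\[
\beta|S\setminus A|\le\gamma(T).
\]
Adding the two displayed inequalities gives $\beta|S|\le2\gamma(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
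Let $S$ be admissible, so that $\gamma(S)\ge\beta|S|$.

(a) We have $e(S)\le\Delta\gamma(S)$ and $e(S)\le\Delta|S|\le(\Delta/\beta)\gamma(S)$. Apply Lemma~\ref{lem:delete} with $T=S$ and $\delta=\min\{\Delta/\beta,\Delta\}$.

(b) Every nonempty $A\subseteq S$ is admissible and has no neighbor in $S$, so $\gamma(A)\ge\beta|A|$. Apply Lemma~\ref{lem:delete} to the set $T$ from Lemma~\ref{lem:maximal}, with $\delta=1+\Delta\beta$.
\end{proof}

\noindent\textbf{Remarks.} (1) The proof of (b) applies unchanged to every admissible independent set of an arbitrary expander.

(2) The corollary of \cite{APPS} on graphs of low arboricity survives Theorem~\ref{thm:counter}. Suppose that the arboricity is $\eta$. As in \cite{DFHS,APPS}, take a minimal $T\subseteq S$ with $\gamma(T)=\gamma(S)$. Each vertex of $T$ has a clean edge, so $|T|\le\gamma(T)$ and $e(T)\le\eta(|T|+\gamma(T))\le2\eta\gamma(T)$. Lemma~\ref{lem:delete} gives $\beta_w\ge\beta/(2\ln4\eta)$ for every $\beta$.

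\subsubsection{Relation to the Spokesman Election problem}

In this problem, due to Chlamtac and Weinstein \cite{CW}, one is given a bipartite graph with sides $S$ and $N$ and no isolated vertices. One seeks a subset of $S$ with many unique neighbors in $N$. Let $\delta$ be the average degree in $N$.

The proof of Lemma~\ref{lem:delete} is an algorithm for this problem. Start from $S$, repeatedly delete a vertex with the smallest fraction of clean edges, and return the best set encountered. The proof uses $U$ only as an upper bound for the sets encountered, so the output has at least $|N|/(2\ln2\delta)$ unique neighbors. For comparison, the appendix of \cite{APPS} obtains $|N|/(9\log2\delta)$ by iterating a partition procedure.

For large $\delta$, splitting the integral in \eqref{eq:key} at $|N|/\ln\delta$ gives
\[
U\ \ge\ \frac{(1-1/\ln\delta)\,|N|}{\ln(\delta\ln\delta)}\ =\ (1-o(1))\frac{|N|}{\ln\delta}.
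\]
The corresponding bound in \cite{CGUW} is $|N|/((2+o(1))\ln r)$, where $r\ge\delta$ is the maximum degree in $N$.

\subsection{Negative Results}\label{sec:neg}

\subsubsection{The Core Graph}

The following graph $H(\ell,a,b)$ is, up to small changes, the core graph of \cite{APPS} with repeated vertices. Let $\ell,a,b$ be positive integers. The left side $L$ contains $a$ copies of each word $x\in\{0,1\}^\ell$. The right side $R$ contains $b$ copies of each pair $(y,i)$ with $y\in\{0,1\}^\ell$ and $1\le i\le\ell$. A copy of $x$ is adjacent to a copy of $(y,i)$ when $x$ and $y$ agree in their first $i$ bits. Thus $|L|=a2^\ell$ and $|R|=b\ell2^\ell$.

\begin{lemma}\label{lem:core}
Every $T\subseteq L$ satisfies $|\Gamma(T)|\ge(b\ell/a)|T|$ and $|\Gamma^1_L(T)|\le2b\,2^\ell$.
\end{lemma}

\begin{proof}
The set $T$ contains copies of at least $|T|/a$ words. A copy of $x$ is adjacent to all $b\ell$ copies of $(x,1),\dots,(x,\ell)$. This gives the first bound.

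A \emph{block} is the set of all words with a given nonempty prefix. Each block $B$ corresponds to $b|B|$ vertices of $R$, whose neighbors are exactly the copies of the words of $B$. Say that $u\in T$ \emph{owns} $B$ if $u$ is the only member of $T$ among these copies. Then $|\Gamma^1_L(T)|$ is $b$ times the total size of the owned blocks.

The sizes of the blocks owned by $u$ are distinct powers of two, so their sum is less than twice the size of the largest one. Blocks with different owners are disjoint, because two blocks that meet are nested. Hence the total size of the owned blocks is at most $2\cdot2^\ell$.
\end{proof}

In particular, for $a\ge\ell$ the graph $H(\ell,a,1)$ is a bipartite $(1,\beta)$-expander with $\beta=\ell/a$, $\Delta\beta\le\ell2^\ell$ and $\beta_w\le2\beta/\ell$. So Theorem~\ref{thm:pos}(b) is tight up to a constant factor.

\subsubsection{Worst-Case Expanders}

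As in \cite{APPS}, we attach the core graph to the given expander. We also add a clique, which takes care of the sets that contain vertices from both sides of the core.

\begin{proof}[Proof of Theorem~\ref{thm:neg}]
Let $\ell=\lfloor\frac14\log M\rfloor$. Then $\ell\ge\frac18\log M$ and $\ell2^\ell\le\sqrt M\le\eps^2M/16$. Put $q=\beta/(\eps\ell)$, $a=\lceil1/q\rceil$ and $b=\lceil qa\rceil$. Then $q\le b/a\le2q$ and $a\le\ell(1+\beta)/\beta$. Since $M\le4\Delta\beta/(1+\beta)^2$, the sides of $H(\ell,a,b)$ satisfy
\[
|L|\le\frac{\eps^2\Delta}{4(1+\beta)},\qquad |R|\le\frac{2\beta}{\eps}|L|\le\frac{\eps\Delta}{2}.
\]
Choose a set $W$ of $\lceil\eps\Delta/2\rceil$ vertices of $G$ and make it a clique. Add $H(\ell,a,b)$, with $L$ consisting of new vertices and $R$ identified with a subset of $W$. An old vertex gains at most $|W|-1+|L|\le\eps\Delta$ neighbors, and a new vertex has degree at most $|R|\le\Delta$. As $\Delta<n$, the number of vertices is $n'\le(1+\eps)n$.

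Let $X$ be a set of at most $(1-\eps)\alpha n'\le\alpha n$ vertices. If $|X\cap L|\le\eps|X|$, the expansion of $X\setminus L$ in $G$ gives $|\Gamma^-(X)|\ge(1-\eps)\beta|X|$. Otherwise $|X|<|L|/\eps\le|W|/(1+\beta)$, and there are two cases. If $X$ meets the clique $W$, then $|\Gamma^-(X)|\ge|W|-|X|\ge\beta|X|$. If $X$ misses $W$, then Lemma~\ref{lem:core} gives $|\Gamma^-(X)|\ge(\beta/\eps)|X\cap L|\ge\beta|X|$.

Finally, $|L|\le\eps^2\alpha n/4\le(1-\eps)\alpha n'$, so $L$ is admissible. By Lemma~\ref{lem:core}, the wireless expansion is at most $2b/a\le4\beta/(\eps\ell)\le32\beta/(\eps\log M)$.
\end{proof}

\subsubsection{Expanders with Small Expansion}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Both sides of $H=H(\ell,\ell,1)$ have $k$ vertices, and pairing the $i$th copy of $x$ with $(x,i)$ gives a perfect matching of $H$. Take disjoint cliques $V_1,\dots,V_{2m}$ of size $k$. For each $j<2m$, place a copy of $H$ with left side $V_j$ and right side $V_{j+1}$. All degrees lie in $[k,3k]$, and $3k\le8^\ell$, so $\ell\ge\frac13\log\Delta$.

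The matchings form $k$ disjoint paths, each meeting every clique. If fewer than $k$ vertices are removed, one of these paths survives, and so the graph stays connected. Now let $X$ be a nonempty set of at most $mk$ vertices. If $|\Gamma^-(X)|<k$, then $X\cup\Gamma^-(X)$ misses some vertex, and removing $\Gamma^-(X)$ disconnects the graph. Therefore $|\Gamma^-(X)|\ge k\ge|X|/m$, and the graph is a $(1/2,1/m)$-expander.

The set $S=V_1\cup\dots\cup V_m$ is admissible, and the edges leaving it form a single copy of $H$. By Lemma~\ref{lem:core}, every $T\subseteq S$ satisfies $|\Gamma^1_S(T)|\le2\cdot2^\ell=(2\beta/\ell)|S|$.
\end{proof}

\end{document}
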